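\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the stability of optimal transport on manifolds]
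{A short proof of the stability of optimal transport maps\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kitagawa, Letrouit and M\'erigot on the stability of Kantorovich potentials and optimal transport maps with respect to the target measure, for the quadratic cost on a Riemannian manifold and a source measure carried by a John domain. Both halves of the theorem follow from one inequality on balls, which is obtained by integrating a second difference of one of the potentials. The argument uses no regularization, no concavity estimate for the Kantorovich functional, no Whitney decomposition and no Crofton formula. For the maps it gives the sharp exponent, with no assumption on the boundary of the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and setting}

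\subsubsection{Optimal transport}
Given two probability measures $\rho,\mu$ and a cost function $c$, Monge's problem asks for a map $T$ which minimizes $\int c(x,T(x))\dd\rho(x)$ under the constraint $T_\#\rho=\mu$. For the quadratic cost and an absolutely continuous source $\rho$, it was solved by Brenier \cite{brenier} in $\R^d$ and by McCann \cite{mccann} on Riemannian manifolds. In practice the target $\mu$ is often known only through samples or a discretization, and one needs to know how an error on $\mu$ affects the solution.

On general Riemannian manifolds, the first quantitative answer which assumes no regularity of the maps is due to Kitagawa, Letrouit and M\'erigot \cite{klm}. The purpose of this paper is to show that their theorem has an elementary proof of about three pages.

\subsubsection{Maps and potentials in Riemannian manifolds}
Throughout the paper, $M$ is a smooth, connected and complete\footnote{Completeness is implicit in \cite[Theorem 1.2]{klm}. It makes the exponential map globally defined, and it is a hypothesis of \cite[Proposition 3.3]{klm}, from which that theorem is deduced.} Riemannian manifold of dimension $d$, and $c(x,y)=\frac12\dist(x,y)^2$. We fix an absolutely continuous probability measure $\rho$ on a bounded open set $\X\subset M$, and a compact set $\Y\subset M$. For each $\mu\in\Prob(\Y)$, Monge's problem has a $\rho$-a.e.\ unique solution, the \emph{optimal transport map}
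\[
T_\mu(x)=\exp_x(-\nabla\phi_\mu(x)).
\]
Here $\phi_\mu$ is a $c$-transform which solves the dual problem (see Theorem \ref{t:mccann}). We normalize it by $\int\phi_\mu\dd\rho=0$ and call it a \emph{Kantorovich potential} from $\rho$ to $\mu$.

\subsection{Main result}
The geometric assumption on the source is the following one, with the convention $\dist(\cdot,\emptyset)=+\infty$.

\begin{definition}[John domains]\label{d:john}
A bounded open set $\X\subset M$ is a John domain if there are $x_0\in\X$ and $\eta>0$ with the following property: each $x\in\X$ is the starting point of a unit-speed rectifiable curve $\gamma:[0,\ell]\to\X$ which ends at $x_0$ and satisfies
\begin{equation}\label{e:john}
\dist(\gamma(t),M\setminus\X)\geq\eta t\qquad\text{for all }t\in[0,\ell].
\end{equation}
\end{definition}

Examples are bounded connected Lipschitz domains, and $\X=M$ when $M$ is compact.

\begin{theorem}[Main result]\label{t:main}
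Let $\X\subset M$ be a John domain and let $\Y\subset M$ be compact. Let $\rho$ be a probability measure on $\X$ whose density with respect to the Riemannian volume lies between two positive constants. There is $C>0$ such that, for all $\mu,\nu\in\Prob(\Y)$,
\begin{equation}\label{e:potentials}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\leq CW_1(\mu,\nu)^{1/2}
\end{equation}
and
\begin{equation}\label{e:maps}
\int_\X\dist(T_\mu(x),T_\nu(x))^2\dd\rho(x)\leq CW_1(\mu,\nu)^{1/2}.
\end{equation}
\end{theorem}

This statement contains \cite[Theorem 1.2]{klm}. There, \eqref{e:maps} is stated with $W_1^{1/6}$ on the right, under the further assumption that $\partial\X$ has finite $(d-1)$-dimensional Hausdorff measure. That form follows from ours because $W_1(\mu,\nu)\leq\diam(\Y)$. The stronger inequality \eqref{e:maps} is already known, as we recall next, so our contribution lies in the proof.

\subsection{Related works}
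In $\R^d$, quantitative stability was studied in \cite{gigli}, \cite{berman}, \cite{mdc} and \cite{dm}, and John domains were reached in \cite{lm} by gluing local variance inequalities. The proof in \cite{klm} belongs to this line of work. It regularizes the Kantorovich functional, and derives its strong concavity on small balls from a Riemannian Pr\'ekopa--Leindler inequality. It then builds a Whitney-type cover satisfying the Boman chain condition, applies the gluing lemma of \cite{lm}, and removes the regularization. The maps are treated afterwards, by a reverse Poincar\'e inequality and a Crofton-type formula.

Han and Zhu found other proofs of \eqref{e:potentials}, which also cover spaces that we do not consider. In \cite{hz1} they regularize with the heat kernel and prove a local $L^1$ gradient bound for the first variation of the regularized $c$-transform. In \cite[Section 5]{hz2} they sum this bound over concentric dyadic balls to get a local variance inequality. In \cite{hz3} they obtain local variance inequalities by entropic regularization and integration along segments. All these proofs go through a regularized Kantorovich functional, and all use the gluing method of \cite{lm,klm}.

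For the maps, M\'erigot \cite{merigot} proved \eqref{e:maps} in $\R^d$ without using the stability of potentials. He bounds the error by the duality gap, with the help of the estimates of \cite{cdm} on the oscillation of subdifferentials; see also \cite{cpp}, \cite{ford} and \cite{ww}. His argument is carried over to manifolds in \cite{hz3}. That paper also shows, building on \cite{letrouit}, that neither exponent in Theorem \ref{t:main} can be improved when $d\geq2$. Thus the available proofs of the full theorem consist of two separate arguments, one for the potentials and one for the maps.

\subsection{Proof strategy and organization of the paper}
We deduce both estimates from a single inequality on the unregularized potentials. Let $G\geq0$ be the pointwise duality gap, whose integral is at most $CW_1(\mu,\nu)$. In Section \ref{s:local} we show that on every small ball $B$ of radius $r$,
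\begin{equation}\label{e:local}
\int_B|\nabla\phi_\mu-\nabla\phi_\nu|\dd\rho\leq C\Bigl(r^{d-1}\int_BG\dd\rho\Bigr)^{1/2}.
\end{equation}
The proof consists in adding two Taylor inequalities and making one discrete integration by parts. In Section \ref{s:potentials} we sum \eqref{e:local} over balls which shrink geometrically along a John curve, and this gives \eqref{e:potentials}. In Section \ref{s:maps} we sum it over a finite cover of $\X$, and this gives \eqref{e:maps}. Besides the existence of maps and potentials, we use only basic Riemannian geometry (including the invariance of the Liouville measure), Rademacher's theorem, and the Poincar\'e inequality on a Euclidean ball.

Several ideas come from earlier work. Bounding a difference of gradients by the duality gap and an error term at a free scale $h$ is the method of \cite{merigot}; see also \cite[Section 2.2]{ford}. Averaging over the geodesic flow appears in \cite[Section 4]{klm}. The bound of \cite{hz1} mentioned above has the same scaling as \eqref{e:local}, and the fact that this scaling produces an $L^2$ estimate after summation over scales is due to \cite[Section 5.3]{hz2}. Telescoping along John curves is classical in the theory of Sobolev inequalities, see \cite{hk}.

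To our knowledge, two points are new. The first is that the gap estimate can be localized with the right power of $r$ by means of a plain second difference. It then controls the potentials as well as the maps, and the Kantorovich functional is no longer needed. The second is that the summation over scales can be run along the John curve itself, which removes the local variance inequalities, the cover and the gluing lemma.

\subsection{Notation}
The Riemannian scalar product, norm and volume are written $\sca{\cdot}{\cdot}$, $|\cdot|$ and $\vol$. If $B=B(z,r)$ is an open ball, then $sB=B(z,sr)$, and $f_B$ is the mean of $f$ on $B$ with respect to $\vol$. We regard $\rho$ as a measure on $M$ which vanishes outside $\X$. The distance $W_1(\mu,\nu)$ is the infimum of $\int\dist(y,y')\dd\pi(y,y')$ over the couplings $\pi$ of $\mu$ and $\nu$. The letter $C$ stands for positive constants which may change from line to line and depend only on $M$, $\X$, $\Y$ and $\rho$.

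\section{A local estimate in terms of the duality gap}\label{s:local}

In this section we prove \eqref{e:local}. We only use that $\X$ is bounded and that the density of $\rho$ is bounded from above.

\subsection{Geometric preliminaries}
The set $\Nb=\{x\in M\mid\dist(x,\X)\leq1\}$ is compact. With $L=\diam(\Nb\cup\Y)$, the cost $c$ is $L$-Lipschitz in each variable on $\Nb\times\Y$.

By compactness there is $r_0\in(0,\frac14]$ such that, for $z\in\Xb$ and $0<r\leq3r_0$, the map $\exp_z$ is a diffeomorphism from the Euclidean ball of radius $r$ onto $B=B(z,r)$ which distorts lengths by a factor at most $2$. On these balls we therefore have, as in $\R^d$ (see \cite[Section 5.8.1]{evans}),
\begin{equation}\label{e:balls}
C^{-1}r^d\leq\vol(B)\leq Cr^d,\qquad\int_B|f-f_B|\dd\vol\leq Cr\int_B|\nabla f|\dd\vol
\end{equation}
for every Lipschitz function $f$. Since $\rho$ has bounded density and total mass $1$, it follows that
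\begin{equation}\label{e:growth}
\rho(B(z,r))\leq Cr^d\qquad\text{for all }z\in\Xb\text{ and all }r>0.
\end{equation}

We need the classical semi-concavity of the cost in the following form.

\begin{lemma}\label{l:semiconcave}
There is $\lambda\geq0$ with the following property. Let $x\in\Nb$, $y\in\Y$, and let $\xi\in T_xM$ satisfy $\exp_x\xi=y$ and $|\xi|=\dist(x,y)$. Then for all $v\in T_xM$ with $|v|\leq1$,
\[
c(\exp_xv,y)\leq c(x,y)-\sca{\xi}{v}+\lambda|v|^2.
\]
\end{lemma}

\begin{proof}
For arbitrary $x\in M$ and $\xi,v\in T_xM$, let $V$ be the parallel field along $\sigma(t)=\exp_x(t\xi)$ with $V(0)=v$, and set
\[
\alpha(t)=\exp_{\sigma(t)}\bigl((1-t)V(t)\bigr),\qquad E(x,\xi,v)=\frac12\int_0^1|\dot\alpha(t)|^2\dd t.
\]
The path $\alpha$ joins $\exp_xv$ to $\exp_x\xi$, so $c(\exp_xv,\exp_x\xi)\leq E(x,\xi,v)$. The function $E$ is smooth, $E(x,\xi,0)=\frac12|\xi|^2$, and by the first variation formula its differential in $v$ at $v=0$ is $-\sca{\xi}{\cdot}$. We conclude by Taylor's formula in $v$ on the compact set $\{x\in\Nb,\ |\xi|\leq L,\ |v|\leq1\}$.
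\end{proof}

\subsection{The duality gap}
From optimal transport theory we use only McCann's existence theorem and Kantorovich duality.

\begin{theorem}[{\cite{mccann}, \cite[Theorems 5.10 and 10.41]{villani}}]\label{t:mccann}
For each $\mu\in\Prob(\Y)$ there is a $\rho$-a.e.\ unique optimal transport map $T_\mu:\X\to\Y$ from $\rho$ to $\mu$. Moreover, there are continuous functions $\phi_\mu$ on $\Xb$ and $\psi_\mu$ on $\Y$ such that $\int\phi_\mu\dd\rho=0$,
\begin{equation}\label{e:conjugate}
\phi_\mu(x)=\min_{y\in\Y}\bigl(c(x,y)-\psi_\mu(y)\bigr),\qquad
\psi_\mu(y)=\min_{x\in\Xb}\bigl(c(x,y)-\phi_\mu(x)\bigr),
\end{equation}
and
\begin{equation}\label{e:contact}
\phi_\mu(x)+\psi_\mu(T_\mu(x))=c(x,T_\mu(x))\qquad\text{for $\rho$-a.e. }x.
\end{equation}
\end{theorem}

Our proof applies to any choice of such pairs. Hence, in the setting of Theorem \ref{t:main}, the uniqueness of $\phi_\mu$ on $\X$ is the case $\mu=\nu$ of \eqref{e:potentials}.

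We extend $\phi_\mu$ to $M$ by the first formula in \eqref{e:conjugate}. As minima of $L$-Lipschitz functions, $\phi_\mu$ and $\psi_\mu$ are $L$-Lipschitz on $\Nb$ and on $\Y$ respectively. From now on we fix $\mu,\nu\in\Prob(\Y)$ and set
\[
u=\phi_\mu-\phi_\nu,\qquad R_\mu(x,y)=c(x,y)-\phi_\mu(x)-\psi_\mu(y)\geq0,\qquad G(x)=R_\mu(x,T_\nu(x)).
\]
We call $G$ the \emph{duality gap}. The following bound is well known.

\begin{lemma}\label{l:gap}
We have $\int_\X G\dd\rho\leq2L\,W_1(\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $f=\psi_\nu-\psi_\mu$. By \eqref{e:contact} for $\mu$ and for $\nu$, we have for $\rho$-a.e.\ $x$
\[
G(x)\leq R_\mu(x,T_\nu(x))+R_\nu(x,T_\mu(x))=f(T_\nu(x))-f(T_\mu(x)).
\]
Hence $\int G\dd\rho\leq\int f\dd(\nu-\mu)$, and $f$ is $2L$-Lipschitz.
\end{proof}

\subsection{The estimate on balls}

\begin{proposition}\label{p:local}
For every ball $B=B(z,r)$ with $z\in\Xb$ and $0<r\leq r_0$,
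\[
\int_B|\nabla u|\dd\rho\leq C\Bigl(r^{d-1}\int_BG\dd\rho\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $SM$ be the unit tangent bundle, with its Liouville measure $\mathrm{d}m=\mathrm{d}v\dd\vol(x)$. For a function $f$ on $M$ and $s\in\R$, we define $f^s$ on $SM$ by $f^s(x,v)=f(\exp_x(sv))$. We write $\phi=\phi_\mu$, fix $h\in(0,r]$, and consider the corrected second difference
\[
D=2\phi^0-\phi^h-\phi^{-h}+2\lambda h^2.
\]

\smallskip
\noindent\emph{Step 1: a pointwise inequality.}
Let $x,y,\xi,v$ be as in Lemma \ref{l:semiconcave}. Since $\phi\leq c(\cdot,y)-\psi_\mu(y)$ on $M$, that lemma gives
\begin{equation}\label{e:taylor}
\phi(\exp_xv)\leq\phi(x)+R_\mu(x,y)-\sca{\xi}{v}+\lambda|v|^2.
\end{equation}
For every $x\in\Nb$ there is $y\in\Y$ with $R_\mu(x,y)=0$. Adding \eqref{e:taylor} for this $y$ and two opposite vectors of length $h$, we find that $D\geq0$ above $\Nb$.

For $\rho$-a.e.\ $x$, the function $\phi$ is differentiable at $x$ and $R_\mu(x,T_\mu(x))=0$. Then \eqref{e:taylor} with $y=T_\mu(x)$ and $v\to0$ forces $\xi=-\nabla\phi_\mu(x)$. In the same way, the vector $\xi$ associated with $y=T_\nu(x)$ is $-\nabla\phi_\nu(x)$. So for $\rho$-a.e.\ $x$ and every unit vector $v\in T_xM$, these two choices of $y$ in \eqref{e:taylor} yield
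\begin{align*}
\phi^{-h}(x,v)&\leq\phi(x)-h\sca{\nabla\phi_\mu(x)}{v}+\lambda h^2,\\
\phi^{h}(x,v)&\leq\phi(x)+G(x)+h\sca{\nabla\phi_\nu(x)}{v}+\lambda h^2.
\end{align*}
We add these inequalities. As $D$ is even in $v$, we obtain
\begin{equation}\label{e:pointwise}
h\,|\sca{\nabla u(x)}{v}|\leq G(x)+D(x,v).
\end{equation}

\smallskip
\noindent\emph{Step 2: the integral of $D$.}
Let $\chi:M\to[0,1]$ be a $\frac1r$-Lipschitz function equal to $1$ on $B$ and to $0$ outside $2B$. The geodesic flow at time $h$ preserves $m$, and composing with it turns $f^s$ into $f^{s+h}$. Hence $\int\chi^0(\phi^0-\phi^{-h})\dd m=\int\chi^h(\phi^h-\phi^0)\dd m$, and therefore
\[
\int_{SM}\chi^0\,(2\phi^0-\phi^h-\phi^{-h})\dd m=\int_{SM}(\chi^h-\chi^0)(\phi^h-\phi^0)\dd m.
\]
The last integrand vanishes unless $x\in3B$, and it is at most $\frac hr\cdot Lh$ because $4B\subset\Nb$. Since $D\geq0$ above $\Nb$, we deduce that
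\begin{equation}\label{e:intD}
\int_B\int_{S_xM}D\dd v\dd\vol(x)\leq\int_{SM}\chi^0D\dd m\leq Cr^d\Bigl(\frac{Lh^2}{r}+2\lambda h^2\Bigr)\leq Cr^{d-1}h^2.
\end{equation}

\smallskip
\noindent\emph{Step 3: the choice of $h$.}
We integrate \eqref{e:pointwise} over $v\in S_xM$, which turns its left side into a dimensional constant times $h|\nabla u(x)|$, and then over $B$ with respect to $\rho$. Using $D\geq0$, $\rho\leq C\,\vol$ and \eqref{e:intD}, we get
\[
\int_B|\nabla u|\dd\rho\leq C\Bigl(\frac1h\int_BG\dd\rho+r^{d-1}h\Bigr)
\]
for $0<h\leq r$. This also holds for $h>r$, since the left side is at most $2L\rho(B)\leq Cr^d$. Taking the infimum over $h>0$ finishes the proof.
\end{proof}

\section{Stability of Kantorovich potentials}\label{s:potentials}

In this section we work under all the assumptions of Theorem \ref{t:main}. We obtain \eqref{e:potentials} by integrating the following pointwise bound.

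\begin{proposition}\label{p:chain}
There is a geometric sequence $t_k=\theta^kt_0$, where $t_0>0$ and $\theta\in(0,1)$ depend only on $M$ and $\X$, and there is $a\in\R$ such that
\begin{equation}\label{e:chain}
|u(x)-a|\leq C\sum_{k\geq0}\Bigl(t_k^{1-d}\int_{B(x,2t_k)}G\dd\rho\Bigr)^{1/2}\qquad\text{for every }x\in\X.
\end{equation}
\end{proposition}

\subsection{Proof of \texorpdfstring{\eqref{e:potentials}}{the estimate for potentials}}
Set $F_k(x)=\int_{B(x,2t_k)}G\dd\rho$. By Tonelli's theorem and \eqref{e:growth},
\begin{equation}\label{e:tonelli}
\int_\X F_k\dd\rho=\int_\X G(z)\,\rho(B(z,2t_k))\dd\rho(z)\leq Ct_k^d\int_\X G\dd\rho.
\end{equation}
As $\int u\dd\rho=0$, it follows from \eqref{e:chain} and the triangle inequality in $L^2(\rho)$ that
\[
\|u\|_{L^2(\rho)}\leq\|u-a\|_{L^2(\rho)}
\leq C\sum_{k\geq0}\Bigl(t_k^{1-d}\int_\X F_k\dd\rho\Bigr)^{1/2}
\leq C\Bigl(\sum_{k\geq0}t_k^{1/2}\Bigr)\Bigl(\int_\X G\dd\rho\Bigr)^{1/2}.
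\]
The last series is geometric, and Lemma \ref{l:gap} gives \eqref{e:potentials}.\qed

\begin{remark}
The same computation proves \eqref{e:potentials} in $L^p(\rho)$ for $2\leq p<2d/(d-1)$, with a constant which also depends on $p$. Indeed, \eqref{e:tonelli} and the bound $F_k\leq\int G\dd\rho$ give $\|F_k^{1/2}\|_{L^p(\rho)}\leq Ct_k^{d/p}(\int G\dd\rho)^{1/2}$, and $\sum_kt_k^{d/p-(d-1)/2}$ converges for these values of $p$.
\end{remark}

\subsection{Proof of Proposition \ref{p:chain}}
We first put all John curves on a common interval. If $\X\neq M$, let $t_0=\dist(x_0,M\setminus\X)/\eta$. By \eqref{e:john} each John curve has length at most $t_0$, and \eqref{e:john} remains true when the curve is extended to $[0,t_0]$ by the constant value $x_0$. If $\X=M$, let $t_0=\diam(M)$ and use minimizing geodesics, extended in the same way. Keeping $t_0$ fixed, we now decrease $\eta$ so that $\eta\leq1$ and $\eta t_0\leq r_0$. Thus for every $x\in\X$ there is a $1$-Lipschitz curve $\gamma:[0,t_0]\to\X$ with
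\[
\gamma(0)=x,\qquad\gamma(t_0)=x_0,\qquad B(\gamma(t),\eta t)\subset\X\quad\text{for }0<t\leq t_0.
\]

Fix $x$ and such a curve, and define
\[
\theta=1-\eta/2,\qquad t_k=\theta^kt_0,\qquad B_k=B(\gamma(t_k),\eta t_k),\qquad a_k=u_{\frac12B_k}.
\]
The ball $B_0$ does not depend on $x$, so neither does $a:=a_0$. Also $B_k\subset\X\cap B(x,2t_k)$, so $a_k\to u(x)$ by the continuity of $u$.

The centers of $B_k$ and $B_{k+1}$ are at distance at most $t_k-t_{k+1}=\eta t_k/2$. Hence $B_k$ contains both $\frac12B_k$ and $\frac12B_{k+1}$, and by \eqref{e:balls} these two balls have volume at least $C^{-1}t_k^d$. Comparing $a_k$ and $a_{k+1}$ with $u_{B_k}$, and then using the Poincar\'e inequality in \eqref{e:balls}, we get
\[
|a_{k+1}-a_k|\leq Ct_k^{-d}\int_{B_k}|u-u_{B_k}|\dd\vol\leq Ct_k^{1-d}\int_{B_k}|\nabla u|\dd\vol.
\]
On $B_k\subset\X$ we have $\vol\leq C\rho$, so Proposition \ref{p:local} gives
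\[
|a_{k+1}-a_k|\leq Ct_k^{1-d}\Bigl(t_k^{d-1}\int_{B_k}G\dd\rho\Bigr)^{1/2}
\leq C\Bigl(t_k^{1-d}\int_{B(x,2t_k)}G\dd\rho\Bigr)^{1/2}.
\]
Summing over $k\geq0$ proves \eqref{e:chain}.\qed

\section{Stability of optimal transport maps}\label{s:maps}

It remains to prove \eqref{e:maps}. The exponential map is smooth, and the set of $(x,\xi)\in TM$ with $x\in\Xb$ and $|\xi|\leq L$ is compact and has convex fibers. Hence, for $\rho$-a.e.\ $x$,
\[
\dist(T_\mu(x),T_\nu(x))=\dist\bigl(\exp_x(-\nabla\phi_\mu(x)),\exp_x(-\nabla\phi_\nu(x))\bigr)\leq C|\nabla u(x)|.
\]
The left side is also at most $\diam(\Y)$. We cover $\Xb$ by finitely many balls of radius $r_0$ centered in $\Xb$, and apply Proposition \ref{p:local} to each of them. Together with Lemma \ref{l:gap}, this gives
\[
\int_\X\dist(T_\mu,T_\nu)^2\dd\rho\leq C\int_\X|\nabla u|\dd\rho\leq C\Bigl(\int_\X G\dd\rho\Bigr)^{1/2}\leq CW_1(\mu,\nu)^{1/2}.
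\]
The proof of Theorem \ref{t:main} is complete.\qed

\begin{remark}
The John condition and the lower bound on the density were used only in the proof of Proposition \ref{p:chain}. As in \cite{merigot} and \cite{hz3}, the inequality \eqref{e:maps} therefore holds for every source with bounded density and bounded support.
\end{remark}

\begin{thebibliography}{99}

\bibitem{berman}
R.~J. Berman.
Convergence rates for discretized Monge--Amp\`ere equations and quantitative stability of optimal transport.
\emph{Found. Comput. Math.} 21 (2021).

\bibitem{brenier}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued functions.
\emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{cdm}
G.~Carlier, A.~Delalande and Q.~M\'erigot.
Quantitative stability of the pushforward operation by an optimal transport map.
\emph{Found. Comput. Math.} 25 (2025).

\bibitem{cpp}
E.~Cazelles, E.~Pauwels and L.~Portales.
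Statistical estimation of Monge transport maps via Brenier potentials.
arXiv:2604.22366.

\bibitem{dm}
A.~Delalande and Q.~M\'erigot.
Quantitative stability of optimal transport maps under variations of the target measure.
\emph{Duke Math. J.} 172 (2023).

\bibitem{evans}
L.~C. Evans.
\emph{Partial Differential Equations}, second edition.
American Mathematical Society, 2010.

\bibitem{ford}
W.~Ford.
Quantitative stability, coercivity and uniqueness of optimal transport plans.
arXiv:2609.35574.

\bibitem{gigli}
N.~Gigli.
On H\"older continuity-in-time of the optimal transport map towards measures along a curve.
\emph{Proc. Edinb. Math. Soc.} 54 (2011).

\bibitem{hk}
P.~Haj{\l}asz and P.~Koskela.
Sobolev met Poincar\'e.
\emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

\bibitem{hz1}
B.-X. Han and Z.-N. Zhu.
Stability of optimal transport on metric measure spaces.
arXiv:2602.19175.

\bibitem{hz2}
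B.-X. Han and Z.-N. Zhu.
Stability of Kantorovich potentials via heat kernel regularization.
arXiv:2609.39213.

\bibitem{hz3}
B.-X. Han and Z.-N. Zhu.
Stability of optimal transport on sub-Riemannian manifolds.
arXiv:2610.09688.

\bibitem{klm}
J.~Kitagawa, C.~Letrouit and Q.~M\'erigot.
Stability of optimal transport maps on Riemannian manifolds.
arXiv:2504.05412.

\bibitem{letrouit}
C.~Letrouit.
Unstable optimal transport maps.
\emph{C. R. Math.} 364 (2026), 333--344.

\bibitem{lm}
C.~Letrouit and Q.~M\'erigot.
Gluing methods for quantitative stability of optimal transport maps.
arXiv:2411.04908.

\bibitem{mccann}
R.~J. McCann.
Polar factorization of maps on Riemannian manifolds.
\emph{Geom. Funct. Anal.} 11 (2001).

\bibitem{merigot}
Q.~M\'erigot.
Sharp stability of Brenier maps via quantitative regularity of potentials.
Preprint, 2026.

\bibitem{mdc}
Q.~M\'erigot, A.~Delalande and F.~Chazal.
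Quantitative stability of optimal transport maps and linearization of the 2-Wasserstein space.
\emph{Proc. Mach. Learn. Res.} 108 (2020), 3186--3196.

\bibitem{villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{ww}
S.~Wang and X.~Wang.
Quantitative stability of optimal transport via regularization.
arXiv:2610.09640.

\end{thebibliography}

\end{document}
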